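\documentclass[preprint,amsmath,amssymb]{revtex4}
\allowdisplaybreaks
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{\bf Fluctuations and Phase Transitions of AdS Black Holes with Non-Abelian Hair or a Global Monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluctuations of hairy AdS black holes are usually modelled by a logarithmic entropy term with an adjustable coefficient. For the charged AdS black hole with a global monopole we remove this freedom. We compute the one-loop logarithmic correction from the coupled graviton, photon and Goldstone fluctuations, exactly in the symmetry breaking parameter $\eta$ and up to a state-independent constant. The leading shifts of the stability boundaries, the critical point and the whole coexistence line follow in closed form. For every $\eta$ the unstable interval widens, while the critical pressure and the transition temperature rise. The critical ratio comes to depend on $\eta$, so the classical law of corresponding states fails. For the black hole of Born-Infeld massive gravity with non-abelian hair we classify the divergences of the heat capacity for all couplings. There are at most four, and the usual logarithmic term does not move them. We locate a tricritical point exactly and show that three phases coexist near it.
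\end{abstract}

\maketitle

\section{Introduction}

A black hole (BH) has a temperature $T$ and an entropy $S_0$ equal to a quarter of its horizon area \cite{BH}. Fluctuations correct the area law, and for a BH much larger than the Planck length the leading correction is logarithmic. In AdS space, where charged BHs have a van der Waals transition, this correction also displaces the phase boundaries.

There are several ways to estimate it. Gaussian energy fluctuations \cite{DMB} motivate the ansatz \cite{PF}
\begin{equation}\label{ansatz}
S=S_0-\frac b2\ln(S_0T^2),
\end{equation}
in which $b$ is left free. Adjustable coefficients of this kind remain in use \cite{BGB}. Integrals over off-shell horizon radii go beyond the Gaussian approximation \cite{CLW,AC}, but they depend on a choice of measure and omit the other modes of the fields. Sen's Euclidean method includes all massless modes and has no free parameter \cite{Sen}. It has been applied to Einstein-Maxwell theory \cite{BPS}, to its AdS version by David, Godet, Liu and Pando Zayas \cite{DGLP}, and to embeddings of the same BHs in dilaton theories \cite{KP}. These backgrounds have no scalar gradient. A global monopole \cite{BV} has one, and it mixes the Goldstone modes with the graviton.

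Jawad \cite{Jawad} applied Eq.~(\ref{ansatz}) to two BHs and inferred from plots at selected couplings that their transitions shift. The first is the solution of Hendi and Momennia in Born-Infeld (BI) massive gravity with Yang-Mills hair \cite{HM} (see also \cite{MYH}). The numerical survey in \cite{HM} found either no divergence of the heat capacity or two. Triple points of BI BHs are known in higher dimensions and with a Gauss-Bonnet term \cite{triple}. The second is the charged AdS BH with a global monopole, whose classical critical ratio and reduced equation of state do not depend on the monopole \cite{Deng}.

Our main result is the logarithmic coefficient of the second BH, Eq.~(\ref{C}), together with the corrected phase diagram, Eqs.~(\ref{spin})--(\ref{coex}). To our knowledge neither has been obtained before. In Sec.~\textbf{II} we classify the critical points of the first BH and identify what Eq.~(\ref{ansatz}) can change. In Sec.~\textbf{III} we carry out the one-loop calculation for the second BH and derive its consequences. Sec.~\textbf{IV} gives the conclusions and limitations. We use Planck units.

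\section{Born-Infeld Massive Black Hole with Non-Abelian Hair}

Let $q>0$ be the electric charge, $\beta>0$ the BI parameter and $\nu\neq0$ the Yang-Mills charge. The graviton mass $m_g$ enters through $a=m_g^2cc_1$ and $k=1+m_g^2c^2c_2$. With horizon radius $r$ and pressure $P=-\Lambda/8\pi$, one has $S_0=\pi r^2$, $dM=T\,dS_0$ at fixed couplings and charges, and \cite{HM}
\begin{equation}\label{T1}
4\pi T=a+\frac kr+8\pi Pr-\frac{\nu^2}{r^3}+2\beta^2r\big(1-\sqrt{1+z^2}\big),\qquad z=\frac{q}{\beta r^2}.
\end{equation}

\subsection{Thermal stability}

In \cite{Jawad} the corrected heat capacity is $T\,dS/dT$ at fixed $\Lambda$, with $S$ from Eq.~(\ref{ansatz}) and $T$ the Hawking temperature. For both BHs $S_0\propto r^2$, so this equals
\begin{equation}\label{Cb}
C_b=\frac{(2S_0-b)\,T}{r\,T'}-b,\qquad T'=\frac{\partial T}{\partial r}.
\end{equation}
The zeros of $C_b$ move with $b$. Its divergences do not: wherever $T>0$ and $2S_0\ne b$, they are exactly the zeros of $T'$.

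To count these zeros, put $p=4\pi P/\beta^2$, $\kappa=k/(2\beta q)$ and $\mu=3\nu^2/(2q^2)$. Differentiating Eq.~(\ref{T1}) gives $2\pi T'=\beta^2[p-\Pi(z)]$, where
\begin{align}
\Pi&=\kappa z-\mu z^2-1+\frac{1-z^2}{\sqrt{1+z^2}},\nonumber\\
\frac{d\Pi}{dz}&=\kappa-K(z),\qquad K=2\mu z+\frac{z(3+z^2)}{(1+z^2)^{3/2}},\\
\frac{dK}{dz}&=2\mu-\psi(z),\qquad \psi=\frac{3(z^2-1)}{(1+z^2)^{5/2}}.\nonumber
\end{align}
Critical points, $T'=T''=0$, are the solutions of $K(z)=\kappa$, $p=\Pi(z)$.

The derivative of $\psi$ has the sign of $7-3z^2$. Thus $\psi$ rises from $-3$ to a nondegenerate maximum $2\mu_*=4(3/10)^{5/2}$ at $z^2=7/3$ and then decreases to zero. For $\mu\ge\mu_*$, $K$ increases strictly from $0$ to $\infty$. For $\mu<\mu_*$, the equation $\psi=2\mu$ has two roots $z_+<z_-$. At these roots $K$ has a local maximum and a local minimum,
\begin{equation}
\kappa_\pm=K(z_\pm)=\frac{z_\pm^3(7+z_\pm^2)}{(1+z_\pm^2)^{5/2}}.
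\end{equation}
Since $\Pi(0)=0$ and $\Pi(\infty)=-\infty$, the following list is complete for $P>0$.
\begin{enumerate}
\item If $\kappa\le0$, then $T'>0$ everywhere.
\item If $\mu<\mu_*$ and $\kappa_-<\kappa<\kappa_+$, then $\Pi$ has three extrema $z_1<z_2<z_3$, and $T'$ has at most four zeros. It has four exactly when $\Pi(z_2)<p<\min\{\Pi(z_1),\Pi(z_3)\}$. They separate three branches with $T'>0$.
\item In all other cases $\Pi$ has a single maximum. Then $T'$ changes sign twice for $p<\max\Pi$ and not at all otherwise.
\end{enumerate}
The constant $a$ only decides which parts of these branches have $T>0$. In particular, three stable branches require $\nu^2/q^2<\frac3{25}\sqrt{3/10}$.

\subsection{The Gibbs free energy}

The three critical points merge only at
\begin{equation}\label{tri}
z_*^2=\frac73,\quad \mu_*=2\Big(\frac3{10}\Big)^{5/2},\quad \kappa_*=4\Big(\frac7{10}\Big)^{5/2},\quad p_*=\frac{47}5\Big(\frac3{10}\Big)^{3/2}-1>0.
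\end{equation}
There $4\pi T_*=a+\frac{392}{15}(3/10)^{3/2}\beta^2r_*$. Suppose $T_*>0$, which holds for all $a\ge0$. The function $p_*-\Pi$ is nonnegative and has a single zero, of order four. Hence $T$ is increasing and $T-T_*\propto(r-r_*)^5$ near $r_*$. The free energy $G=M-T_eS_0$ at bath temperature $T_e=T_*$ therefore has a unique global minimum in $r$, of order six. This is a tricritical point.

Varying $T_e,p,\kappa,\mu$ adds independent multiples of $r^2,r^3,r,r^{-1}$ to $G$. These four functions and the constant have nonzero Wronskian, so they span all Taylor polynomials of degree four at $r_*$. By the versality theorem \cite{AGV}, $G$ is then locally equivalent, up to a constant, to the full family $w^6+\sum_{j=1}^4a_jw^j$. This family contains $(w^3-\delta w)^2$, which has three equal minima for $\delta>0$. They are global minima of $G$ for small $\delta$, because $G\to\infty$ at both ends of the $r$ axis, locally uniformly in the parameters. Thus triple points exist arbitrarily close to (\ref{tri}).

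These triple points survive the correction (\ref{ansatz}) for large BHs. A common rescaling of all lengths preserves $p,\kappa,\mu$ and makes $b/S_0$ as small as we wish. The Jacobian of the two free energy differences with respect to $(T_e,P)$ is nonzero, since the volume $4\pi r^3/3$ is strictly convex in $S_0$. The implicit function theorem then applies.

\section{Global Monopole Black Hole in AdS}

The radial mode of the monopole triplet is heavy. The massless fields are described by the Euclidean action
\begin{equation}\label{action}
I=\frac1{16\pi}\int d^4x\sqrt g\,\big(-R+2\Lambda+F^2+X\big),
\end{equation}
where $F^2=F_{\mu\nu}F^{\mu\nu}$ and $X$ is the trace of $X_{\mu\nu}=\gamma_{ij}\partial_\mu\phi^i\partial_\nu\phi^j$. The target metric $\gamma$ is that of a two-sphere of radius $\eta$, with $0<\eta<1$. We write
\begin{equation}
\alpha=1-\eta^2,\qquad s=\frac{\eta^2}{1-\eta^2},\qquad \Lambda=-\frac3{l^2}.
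\end{equation}
With $\phi$ the identity map of the sphere, the BH of \cite{Deng,Jawad} is an exact solution:
\begin{equation}\label{metric}
ds^2=f\,d\tau^2+\frac{dr^2}f+\alpha r^2d\Omega^2,\qquad f=1-\frac{2m}r+\frac{q^2}{r^2}+\frac{r^2}{l^2}.
\end{equation}
It has $M=\alpha m$, $Q=\alpha q$, $S_0=\pi\alpha r_+^2$ and $T=f'(r_+)/4\pi$.

We use the following result of Euclidean gravity \cite{Sen,DGLP}. Let all lengths of a non-extremal BH, including $l$, be proportional to $L\gg1$, with dimensionless couplings fixed. Then the entropy at given mass and charge is
\begin{equation}\label{sen}
S=S_0+(\cC+\cC_0)\ln L+O(1),\qquad \cC=\frac1{16\pi^2}\int d^4x\sqrt g\,\cA .
\end{equation}
Here $\cA/16\pi^2$ is the heat kernel coefficient $a_4$ of the fluctuations and ghosts, and the integral is holographically renormalized. The constant $\cC_0$ counts zero modes and the change of ensemble; it drops out of everything below. Heavy fields and higher loops do not contribute to $\cC$. Note that $S_0T^2$ is independent of $L$, so the term (\ref{ansatz}) belongs to the $O(1)$ remainder.

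For an operator $-\mathcal D^2+U$ whose connection has curvature $\Omega_{\mu\nu}$, one has \cite{Vas}
\begin{equation}\label{a4}
\cA\simeq\tr\Big[\tfrac12\hat U^2+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}+\tfrac1{180}\big(\mathrm{Riem}^2-\mathrm{Ric}^2\big)\Big],\qquad \hat U=U-\tfrac16R,
\end{equation}
where $\simeq$ means equality up to a total derivative.

\subsection{The coupled fluctuations}

We work on an arbitrary solution of (\ref{action}) with an $n$-dimensional target of curvature $\mathcal R_{ijkl}$, which allows comparison with known limits. Related divergences have been computed for gravity with scalar multiplets \cite{SK} and, around flat space, with general matter \cite{RG}. Define
\begin{gather}
t_{\mu\nu}=2F_{\mu\rho}F_\nu{}^\rho-\tfrac12g_{\mu\nu}F^2,\qquad x_{\mu\nu}=X_{\mu\nu}-\tfrac14g_{\mu\nu}X,\qquad B^i_{\mu\nu}=\nabla_\mu\partial_\nu\phi^i,\nonumber\\
\cX^{ij}=\partial_\mu\phi^i\partial^\mu\phi^j,\qquad \cM_{ij}=\mathcal R_{ikjl}\cX^{kl},\qquad \cF_{\mu\nu ij}=\mathcal R_{ijkl}\partial_\mu\phi^k\partial_\nu\phi^l .
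\end{gather}
The derivative $\nabla$ includes the target connection. Squares and dots of tensors denote full contractions. If $\Sigma$ is the traceless Ricci tensor, the field equations give
\begin{equation}\label{eom}
\Sigma=t+x,\qquad R=4\Lambda+X,\qquad g^{\mu\nu}B^i_{\mu\nu}=0,\qquad\nabla^\mu F_{\mu\nu}=0.
\end{equation}

Write the metric fluctuation as $h_{\mu\nu}=H_{\mu\nu}+\frac i2\varphi g_{\mu\nu}$, with $H$ traceless and the usual rotation of the conformal mode. Let $\delta A_\mu=v_\mu/\sqrt8$, and let $\zeta^i/2$ be the geodesic displacement of $\phi$. Following 't~Hooft and Veltman \cite{tHV}, we include the scalars in the gauge-fixing term, which we take to be
\begin{equation}
\tfrac12\big(\nabla^\nu h_{\mu\nu}-\tfrac12\nabla_\mu h-\zeta_i\partial_\mu\phi^i\big)^2+\tfrac14(\nabla\cdot v)^2 .
\end{equation}
This cancels the derivative mixing between $h$ and $\zeta$. Expand the integrand of (\ref{action}) to second order, add this term and multiply by four. The result is
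\begin{align}\label{L2}
&(\nabla H)^2+(\nabla\varphi)^2-2W^{\mu\rho\nu\sigma}H_{\mu\nu}H_{\rho\sigma}+\big(\tfrac23R-2\Lambda\big)H^2-2\Lambda\varphi^2\nonumber\\
&+(\nabla v)^2+R^{\mu\nu}v_\mu v_\nu+F^2H^2+4F^{\mu\rho}F^{\nu\sigma}H_{\mu\nu}H_{\rho\sigma}\nonumber\\
&+4t\cdot(HH)+2i\varphi\,t\cdot H+4H\cdot N^\lambda\nabla_\lambda v\nonumber\\
&+(\nabla\zeta)^2+4x\cdot(HH)+4H^{\mu\nu}B^i_{\mu\nu}\zeta_i+\zeta(2\cX-\cM)\zeta .
\end{align}
The first line comes from gravity, the next two from the Maxwell term and the last from the scalars. Here $W$ is the Weyl tensor and $HH$ is the matrix square. The map $N_\lambda=N_\lambda[F]$ takes vectors to traceless tensors, and its transpose is
\begin{equation}
(N_\lambda^TH)_\rho=-\sqrt2\,(HF+FH)_{\lambda\rho}.
\end{equation}
Direct contraction gives, for any two-forms $F$ and $F'$,
\begin{align}
(N_\lambda^TH)^2&=F^2H^2+4F^{\mu\rho}F^{\nu\sigma}H_{\mu\nu}H_{\rho\sigma}+2t\cdot(HH),\nonumber\\
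N_\lambda^TN^\lambda&=t+\tfrac32F^2g,\label{Nid}\\
\tr N_\mu[F]^TN_\nu[F']&=F_{\mu\rho}F'_\nu{}^\rho+F_{\nu\rho}F'_\mu{}^\rho+g_{\mu\nu}F\cdot F'.\nonumber
\end{align}
Let $Y=(\nabla F)^2$. The last identity, Maxwell's equations and the Bianchi identity imply
\begin{equation}\label{dN}
(\nabla_\mu N_\nu)^2=6Y,\qquad \nabla_\mu N_\nu\cdot\nabla^\nu N^\mu=(\nabla_\mu N^\mu)^2=\tfrac32Y .
\end{equation}

As in \cite{BPS}, we absorb the first-derivative term in $\mathcal D=\nabla+\omega$, where $\omega_\lambda(H,v)=(-N_\lambda v,N_\lambda^TH)$. By Eq.~(\ref{Nid}), the $HH$ block of $\hat U$ is then the quadratic form
\[
-2W^{\mu\rho\nu\sigma}H_{\mu\nu}H_{\rho\sigma}+\tfrac12XH^2+(2t+4x)\cdot(HH).
\]
The remaining blocks are
\begin{gather}
\hat U_{\varphi\varphi}=-2\Lambda-\tfrac16R,\qquad \hat U_{vv}=x+\big(\tfrac1{12}R-\tfrac32F^2\big)g,\qquad \hat U_{\zeta\zeta}=2\cX-\cM-\tfrac16R,\nonumber\\
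\hat U_{H\varphi}=it,\qquad \hat U_{Hv}=-\nabla_\lambda N^\lambda,\qquad \hat U_{H\zeta}=2B .
\end{gather}
On the nine-dimensional space of $H$, the forms $WHH$ and $y\cdot(HH)$, with $y$ traceless, define traceless and mutually orthogonal operators. Their squares have traces $\frac34W^2$ and $y^2$. Hence
\begin{align}\label{trU}
\tr\hat U^2={}&3W^2+\tfrac94X^2+(2t+4x)^2+\big(2\Lambda+\tfrac16R\big)^2+x^2+\big(\tfrac16R-3F^2\big)^2\nonumber\\
&+\tr\big(2\cX-\cM-\tfrac16R\big)^2-2t^2+3Y+8B^2 .
\end{align}

The curvature is $\Omega_{\mu\nu}=\Omega^0_{\mu\nu}+2\nabla_{[\mu}\omega_{\nu]}+[\omega_\mu,\omega_\nu]$, where $\Omega^0$ belongs to $\nabla$. The middle term is block off-diagonal and the others are block diagonal, so four traces contribute. The square of $\Omega^0$ gives $-7\,\mathrm{Riem}^2-\cF^2$. The square of the middle term gives $-4(6-\frac32)Y=-18Y$. For the cross term, commute derivatives to obtain
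\[
\tr\nabla_\mu\omega_\nu\nabla^\nu\omega^\mu-\tr(\nabla\cdot\omega)^2\simeq-R^{\mu\nu}\tr\omega_\mu\omega_\nu-\tr\Omega^0_{\mu\nu}[\omega^\mu,\omega^\nu].
\]
The left side vanishes by Eq.~(\ref{dN}). Therefore $2\,\tr\Omega^0_{\mu\nu}[\omega^\mu,\omega^\nu]\simeq4\Sigma\cdot t+6RF^2$.

For the last trace let $\Gamma_{\mu\rho\nu\sigma}=(N_\mu^TN_\nu)_{\rho\sigma}$. This tensor is antisymmetric in each pair of indices and symmetric under exchange of the pairs. Multiplying out the commutators gives
\[
\tr[\omega_\mu,\omega_\nu][\omega^\mu,\omega^\nu]=-2\,\tr(N_\lambda^TN^\lambda)^2-6\,\Gamma_{[\mu\rho\nu\sigma]}\Gamma^{[\mu\rho\nu\sigma]}.
\]
In a frame where only $F_{01}$ and $F_{23}$ are nonzero, $\Gamma_{[0123]}=-2F_{01}F_{23}$ and $16F_{01}^2F_{23}^2=(F^2)^2-t^2$. This trace is thus $34t^2-54(F^2)^2$, and
\begin{equation}\label{trO}
\tr\Omega_{\mu\nu}\Omega^{\mu\nu}\simeq-7\,\mathrm{Riem}^2-\cF^2-18Y+4\Sigma\cdot t+6RF^2+34t^2-54(F^2)^2 .
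\end{equation}

The ghost operator is triangular, with diagonal blocks $-g_{\mu\nu}\nabla^2-R_{\mu\nu}+2X_{\mu\nu}$ and $-\nabla^2$. Its five components enter with weight $-2$ and have
\begin{equation}\label{gh}
\tr\hat U^2=(x-t)^2+\big(X-\tfrac56R\big)^2+\tfrac1{36}R^2,\qquad \tr\Omega_{\mu\nu}\Omega^{\mu\nu}=-\mathrm{Riem}^2 .
\end{equation}

Now insert Eqs.~(\ref{trU})--(\ref{gh}) in Eq.~(\ref{a4}). The net number of components is $4+n$. The terms $Y$, $RF^2$ and $(F^2)^2$ all cancel. To simplify the rest we use Eq.~(\ref{eom}), the relation $\tr\cX^2=x^2+\frac14X^2$ and the Bochner identity
\[
B^2=\tfrac12\nabla^2X+\tr\cM\cX-\Sigma\cdot x-\tfrac14RX .
\]
In terms of the Euler density $E$ we also have $\mathrm{Riem}^2=E+4\Sigma^2$, $W^2=E+2\Sigma^2-\frac16R^2$ and $\mathrm{Ric}^2=\Sigma^2+\frac14R^2$. We obtain
\begin{align}\label{A}
\cA\simeq{}&\frac{199+n}{180}E+\frac{274+n}{60}\Sigma^2+\frac{3n-178}{240}R^2+\frac73x^2+\frac34X^2\nonumber\\
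&+\frac12\tr\cM^2+2\,\tr\cM\cX+\frac16R\,\tr\cM-\frac1{12}\cF^2 .
\end{align}

Three published results check this expression. For $n=0$ it equals $-\frac{53}{45}E+\frac{137}{60}W^2-\frac{13}{36}R^2$, as found in \cite{DGLP}. For $n=1$ and $F=\Lambda=0$, subtracting the free photon $\frac1{10}W^2-\frac{31}{180}E$ leaves $\frac{203}{40}R^2$ besides the Euler term. This is the counterterm $\frac{203}{80}R^2$ of \cite{tHV}, which is normalized as $\cA/2$. For a unit $S^3$ target without gravity, $\frac12\tr\cM^2-\frac1{12}\cF^2=\frac13X^2+\frac23\tr\cX^2$, which reproduces the chiral coefficients of \cite{GL}.

\subsection{The corrected entropy}

Let $e=\mathrm{diag}(-1,-1,1,1)$ in an orthonormal frame of (\ref{metric}). The BH has $n=2$ and
\begin{gather}
t=\frac{q^2}{r^4}e,\qquad x=\frac{s}{2r^2}e,\qquad \cX=\frac s{r^2}\mathbf 1,\qquad \cM=\frac{1+s}{r^2}\mathbf 1,\nonumber\\
\cF^2=\frac{4(1+s)^2}{r^4},\qquad E=\frac4{r^2}\big[(f-1-s)f'\big]' .
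\end{gather}
Eq.~(\ref{A}) becomes
\begin{equation}\label{Abh}
\cA\simeq\frac{67}{60}E-\frac{172}{15}\Lambda^2+\frac{4(5-38s)\Lambda}{15r^2}+\frac d{r^4}+\frac{92}5\Big(\frac{sq^2}{r^6}+\frac{q^4}{r^8}\Big),
\end{equation}
where
\begin{equation}
d=\frac23+6s+\frac{62}5s^2 .
\end{equation}
The measure in Eq.~(\ref{sen}) reduces to $(\alpha/4\pi T)\,r^2dr$. Cut the integral off at $r=\rho$. The local boundary counterterms are multiples of
\[
\rho^2\sqrt f=\frac{\rho^3}l+\frac{l\rho}2-ml+O(\rho^{-1}),\qquad \sqrt f=\frac\rho l+O(\rho^{-1}).
\]
Renormalization therefore replaces $\rho^3$ by $ml^2$ and $\rho$ by zero.

The omitted total derivatives leave no finite part. The flux of $\nabla X$ is $r^2fX'=-4s\rho/l^2+O(\rho^{-1})$, and fluxes quadratic in $F$ decay. In the Euler term, $(f-1-s)f'=2\rho^3/l^4-2s\rho/l^2-2m/l^2+O(\rho^{-1})$ is replaced by zero, and the horizon gives $\int\sqrt g\,E=64\pi^2$. The logarithmic coefficient is thus
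\begin{equation}\label{C}
\boxed{\;\cC=\frac{67}{15}+\frac{\alpha}{4\pi T}\Big[\frac{172}{45}\Lambda^2\big(r_+^3-ml^2\big)-\frac4{15}(5-38s)\Lambda r_++J(r_+)\Big]\;}
\end{equation}
with
\begin{equation}
J(r)=\frac dr+\frac{92}{15}\frac{sq^2}{r^3}+\frac{92}{25}\frac{q^4}{r^5}.
\end{equation}
The constant $2/3$ in $d$ survives as $\eta\to0$ because the Goldstone field still winds around the sphere. The sigma model needs $\eta L\gg1$, so this limit does not return the BH without a monopole.

\subsection{Thermal stability}

From now on we drop the $O(1)$ remainder in Eq.~(\ref{sen}), take $q>0$, and work to first order in $\epsilon/q^2$, where
\begin{equation}
\epsilon=\frac{\ln L}{2\pi}.
\end{equation}
All radii are of order $L$. Define $r$ by $S=\pi\alpha r^2+(\frac{67}{15}+\cC_0)\ln L$. A change $\delta S$ at fixed $M$ is equivalent to a change $-T\delta S$ of the mass at fixed $S$. The mass is therefore lowered by $\alpha\epsilon/2$ times the square bracket in Eq.~(\ref{C}).

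The first two terms of that bracket only renormalize constants. Indeed, with $\tilde r=\sqrt\alpha\,r$ the classical relation is $2\sqrt\alpha\,M=\alpha\tilde r+Q^2/\tilde r-\Lambda\tilde r^3/3$. The terms in $r^3$, $r$ and $m$ are absorbed, at fixed $S$ and $Q$, by
\begin{gather}\label{ren}
\Lambda_R=\Lambda\Big(1+\frac{172}{15}\epsilon\Lambda\Big),\qquad \alpha_R=\alpha\Big(1+\frac4{15}(5-38s)\epsilon\Lambda\Big),\nonumber\\
(M,T)=Z\,(M_R,T_R),\qquad Z=1-\frac{76}{15}(1+s)\epsilon\Lambda .
\end{gather}
These changes of the couplings and of the unit of time do not depend on the state of the BH. We use the renormalized quantities, with $q=Q/\alpha_R$ and $r=\tilde r/\sqrt{\alpha_R}$, and omit the subscript. Then
\begin{align}
M&=\frac\alpha2\Big[r+\frac{q^2}r+\frac{8\pi}3Pr^3-\epsilon J(r)\Big],\label{M}\\
4\pi T&=8\pi Pr+\frac1r-\frac{q^2}{r^3}+\epsilon\sum_{j=3,5,7}\frac{u_j}{r^j},\label{eos}
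\end{align}
where $T=\partial M/\partial S$ and $(u_3,u_5,u_7)=(d,\frac{92}5sq^2,\frac{92}5q^4)$. The volume is $\partial M/\partial P=4\pi\alpha r^3/3$, and the specific volume is $v=2r$ as in the classical theory.

The heat capacity $C_P=2\pi\alpha rT/T'$ diverges where
\begin{equation}\label{sp}
8\pi P=\frac1{r^2}-\frac{3q^2}{r^4}+\epsilon\sum_j\frac{ju_j}{r^{j+1}}.
\end{equation}
Below the critical pressure the classical equation has two simple roots, one on each side of $r^2=6q^2$, and $C_P<0$ between them. Linearizing, each root moves by
\begin{equation}\label{spin}
\frac{\delta r}r=\frac{\epsilon}{2(r^2-6q^2)}\Big(3d+\frac{92sq^2}{r^2}+\frac{644q^4}{5r^4}\Big).
\end{equation}
The bracket is positive, so the unstable interval widens at both ends for every $\eta$. This effect is absent from Eq.~(\ref{Cb}) for any $b$.

The critical point is the maximum of the right side of Eq.~(\ref{sp}). Classically it is nondegenerate and lies at $r_c=\sqrt6\,q$, $P_c=1/(96\pi q^2)$, $T_c=1/(3\pi r_c)$. Put $\hat u_j=\epsilon u_jr_c^{1-j}$, so that
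\[
(\hat u_3,\hat u_5,\hat u_7)=\frac{\epsilon}{q^2}\Big(\frac d6,\frac{23s}{45},\frac{23}{270}\Big).
\]
Linearizing $T'=T''=0$, the relative shifts of $P_c$, $T_c$ and $r_c$ are $2\sum j\hat u_j$, $\frac34\sum(j+1)\hat u_j$ and $-\frac14\sum j(j+1)\hat u_j$. Explicitly,
\begin{align}\label{crit}
\frac{\delta P_c}{P_c}&=\frac\epsilon{q^2}\Big(\frac{251}{135}+\frac{100}9s+\frac{62}5s^2\Big),\nonumber\\
\frac{\delta T_c}{T_c}&=\frac\epsilon{q^2}\Big(\frac{38}{45}+\frac{53}{10}s+\frac{31}5s^2\Big),\\
\frac{\delta r_c}{r_c}&=-\frac\epsilon{q^2}\Big(\frac{206}{135}+\frac{41}6s+\frac{31}5s^2\Big).\nonumber
\end{align}
The critical ratio is therefore
\begin{equation}\label{ratio}
\boxed{\;\frac{P_cv_c}{T_c}=\frac38\Big[1-\frac{23}{90\pi}\,\frac{1+\eta^2}{1-\eta^2}\,\frac{\ln L}{q^2}\Big]\;}
\end{equation}
It lies below $3/8$ and depends on $\eta$. The law of corresponding states found in \cite{Deng} and retained in \cite{Jawad} does not hold at one loop.

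\subsection{The Gibbs free energy}

Since $M$ is the enthalpy, the Gibbs free energy at fixed charge is $G=M-TS$. The additive constant in $S$ is common to both phases. Let $y=q/l<1/6$. The classical coexistence line is known \cite{SS}: the radii $r_1<r_2$ of the two phases obey
\begin{equation}\label{r12}
r_1r_2=ql,\qquad r_1+r_2=\pi l^2T=l\sqrt{1-2y}.
\end{equation}
Indeed, under these conditions $2G/\alpha$ equals a constant plus $(r-r_1)^2(r-r_2)^2/(l^2r)$.

Both minima are nondegenerate, so to first order each changes by $-\frac12\alpha\epsilon J(r_i)-\pi\alpha r_i^2\,\delta T$. They remain equal when
\[
\delta T=\frac\epsilon{2\pi}\,\frac{J(r_1)-J(r_2)}{r_2^2-r_1^2}.
\]
This is positive because $J$ is decreasing. By Eq.~(\ref{r12}), the quotient $q^{j-1}(r_1^{-j}-r_2^{-j})/(r_2-r_1)$ equals $(ql)^{-1}$ times $1$, $1-3y$ and $1-7y+11y^2$ for $j=1,3,5$. The corrected coexistence line is
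\begin{equation}\label{coex}
\boxed{\;T=\frac{\sqrt{1-2y}}{\pi l}\bigg[1+\epsilon\,\frac{d+\frac{92}{15}s(1-3y)+\frac{92}{25}(1-7y+11y^2)}{2ql\,(1-2y)}\bigg]\;}
\end{equation}
At every subcritical pressure the small BH remains the preferred phase up to a higher temperature. As a check, at $y=1/6$ the relative shift is $(\epsilon/8q^2)(d+\frac{46}{15}s+\frac{23}{45})$. This equals $\delta T_c/T_c-\frac38\,\delta P_c/P_c$, so the line ends at the point (\ref{crit}).

The rise of the critical pressure and of the transition temperature is not caused by the redefinition (\ref{ren}). That equation gives $y_R=y[1+\frac{66+152s}{15}\epsilon\Lambda]<y$, which raises both further in terms of the original parameters. It also gives $Z/l_R\ge(1-2\epsilon/l^2)/l$, while the relative shift in Eq.~(\ref{coex}) exceeds $3\epsilon/l^2$.

\subsection{Table}

Table~\ref{tab} lists the shifts at $\eta=1/2$, the value used in the tables of \cite{Jawad}. The ansatz (\ref{ansatz}), applied as in \cite{Jawad}, leaves all four quantities unchanged.

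\begin{table}[h]
\caption{\label{tab}Critical data for $\eta=1/2$, that is, $s=1/3$.}
\begin{tabular}{|c|c|c|}
\hline
Quantity & Classical value & Relative shift in units of $\epsilon/q^2$\\
\hline
$P_c$ & $1/(96\pi q^2)$ & $937/135$\\
$T_c$ & $1/(3\sqrt6\,\pi q)$ & $33/10$\\
$r_c$ & $\sqrt6\,q$ & $-1213/270$\\
$P_cv_c/T_c$ & $3/8$ & $-23/27$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

For the charged AdS BH with a global monopole, Eq.~(\ref{C}) replaces the adjustable logarithmic term by a computed one. It extends the Einstein-Maxwell-AdS coefficient of \cite{DGLP} for static BHs to any solid angle deficit, and for large $L$ it exceeds the term (\ref{ansatz}) by a factor of order $\ln L$. It fixes the sign and leading size of the displacement of both spinodals, the critical point and the coexistence line. For the BI massive BH with non-abelian hair we classified the divergences of the heat capacity, showed that they do not move with $b$, and found a tricritical point with triple points nearby.

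The one-loop results rest on the Euclidean prescription (\ref{sen}) and hold for non-extremal BHs at leading logarithmic order. The neglected terms are smaller only by $1/\ln L$ and depend on the ultraviolet completion. The corrected critical point is that of the equation of state derived from $S(M,Q)$; in the canonical ensemble of a finite BH it is rounded. We have not computed the one-loop coefficient of the BI massive BH, whose fluctuation operator is not of the Laplace type assumed in Eq.~(\ref{a4}).

\begin{thebibliography}{99}
\bibitem{BH} J. D. Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973); S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{DMB} S. Das, P. Majumdar and R. K. Bhaduri, Class. Quantum Grav. \textbf{19}, 2355 (2002).
\bibitem{PF} B. Pourhassan and M. Faizal, EPL \textbf{111}, 40006 (2015).
\bibitem{BGB} S. S. Borah, D. J. Gogoi and K. Bhuyan, arXiv:2608.13378.
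\bibitem{CLW} P. Cheng, Y.-X. Liu and S.-W. Wei, arXiv:2408.09500.
\bibitem{AC} A. Anand and P. Cheng, arXiv:2609.24344.
\bibitem{Sen} A. Sen, arXiv:1205.0971.
\bibitem{BPS} S. Bhattacharyya, B. Panda and A. Sen, arXiv:1204.4061.
\bibitem{DGLP} M. David, V. Godet, Z. Liu and L. A. Pando Zayas, arXiv:2112.09444.
\bibitem{KP} S. Karan and G. S. Punia, arXiv:2210.16230.
\bibitem{BV} M. Barriola and A. Vilenkin, Phys. Rev. Lett. \textbf{63}, 341 (1989).
\bibitem{Jawad} A. Jawad, arXiv:2008.11033.
\bibitem{HM} S. H. Hendi and M. Momennia, arXiv:1801.07906.
\bibitem{MYH} K. Meng, D.-B. Yang and Z.-N. Hu, arXiv:1701.06837.
\bibitem{triple} M. Zhang, D.-C. Zou and R.-H. Yue, arXiv:1707.04101; \emph{Triple points and phase diagrams of Born-Infeld AdS black holes in 4D Einstein-Gauss-Bonnet gravity}, arXiv:2012.06162.
\bibitem{Deng} G.-M. Deng, J. Fan, X. Li and Y.-C. Huang, arXiv:1801.08028.
\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps}, Vol.~I (Birkh\"auser, 1985), Sec.~8.
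\bibitem{Vas} D. V. Vassilevich, Phys. Rep. \textbf{388}, 279 (2003).
\bibitem{SK} C. F. Steinwachs and A. Yu. Kamenshchik, Phys. Rev. D \textbf{84}, 024026 (2011).
\bibitem{RG} P. Baratella, D. Haslehner, M. Ruhdorfer, J. Serra and A. Weiler, arXiv:2109.06191.
\bibitem{tHV} G. 't Hooft and M. Veltman, Ann. Inst. Henri Poincar\'e A \textbf{20}, 69 (1974).
\bibitem{GL} J. Gasser and H. Leutwyler, Ann. Phys. \textbf{158}, 142 (1984).
\bibitem{SS} E. Spallucci and A. Smailagic, Phys. Lett. B \textbf{723}, 436 (2013).
\end{thebibliography}

\end{document}
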